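\documentclass[prb,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Effective Hamiltonian for the hybrid double quantum dot qubit\\ at arbitrary tunnel coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exchange couplings of the hybrid qubit are usually taken from the lowest order of the Schrieffer-Wolff expansion, which requires weak tunneling. We prove that the expansion converges to the exact effective Hamiltonian for every value of the tunnel couplings, once its terms are multiplied by explicit scalar weights. The only hypothesis is that the uncoupled reference states lie below the eliminated ones. The truncation error is bounded by an explicit geometric sequence. The bound does not depend on the number of eliminated states, and its ratio is the best that scalar weights can guarantee. We also determine the exact radius of convergence of the ordinary series. In the standard model of the silicon qubit that series diverges for detunings between $1$ and $2.70$ times the singlet-triplet splitting, where the weighted one converges. Exchange couplings and Bloch sphere rotations with controlled errors follow.
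\end{abstract}

\maketitle

\section{Introduction}

The exchange Hamiltonian of the hybrid qubit is obtained here, with a proven error bound, from a form of the Schrieffer-Wolff (SW) expansion that converges however strong the tunneling is.

The exchange interaction gives electrical control over spins in quantum dots \cite{loss} and is universal when a qubit is encoded in three of them \cite{divincenzo,russ}. The hybrid qubit hosts the three electrons in two dots \cite{shi,koh} and has been operated in silicon \cite{kim}. Ferraro \emph{et al.} \cite{ferraro} reduced a three-orbital Hubbard-like model of it to a sum of three Heisenberg terms by second-order SW theory \cite{sw}. Low-order reductions have since been applied to driven \cite{wong,yang} and coupled \cite{ferraro2,mehl} hybrid qubits, while strong correlations have been treated numerically \cite{landman}.

The general convergence criteria for such expansions ask that the perturbation $V$ be a small fraction of the gap $g$. One needs at least $\|V\|<g/16$ in Ref.~\cite{bdl}, $\|V\|<g/4\pi$ in Ref.~\cite{szabo}, and a Hilbert-Schmidt norm below $0.107\,g$ in Ref.~\cite{guo}. These criteria allow more general perturbations and spectra than those considered here, but they do not reach the working point of the hybrid qubit adopted in Ref.~\cite{yang}. At larger coupling one can interpolate with Pad\'e approximants \cite{guo}, or iterate Jacobi rotations \cite{npad}, whose guaranteed rate deteriorates with the size of the matrix. It is also known that the exact transformation exists for any off-diagonal coupling between two ordered groups of levels \cite{dk,gkmv}. Existence, however, does not tell how to recover it from the perturbative terms.

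We show that in this ordered situation all the singularities of the effective Hamiltonian, as a function of the complex coupling, lie on the imaginary axis. Three results follow. A weighted sum of the usual SW terms converges at every real coupling, with the error bound of Eq.~(\ref{main}). The rate of convergence is optimal, Eq.~(\ref{lower}). The radius of convergence of the unweighted series is given exactly by Eq.~(\ref{radius}). For the model of Ref.~\cite{ferraro} this covers the whole plane of tunnel couplings, with no configuration discarded.

Several of the tools are borrowed. The indefinite-metric argument is that of Langer and Tretter \cite{lt}, with which Cuenin \cite{cuenin} proved convergence of block-diagonalizing expansions in a disc. Resummation by conformal mapping is classical \cite{ciulli}. The role of complex level crossings in the divergence of effective interactions was recognized by Schucan and Weidenm\"uller \cite{schucan}. To our knowledge, the extension from the disc to the cut plane and the three results above are new.

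Section~\ref{sec2} contains the model, the derivation, the exchange couplings and two silicon examples. Section~\ref{sec3} turns the error on the Hamiltonian into an error on qubit rotations. The recursion for the SW terms and the proofs of Eqs.~(\ref{lower}) and (\ref{radius}) are in the Appendices.

\section{Convergent effective Hamiltonian for the hybrid qubit}\label{sec2}

In this Section the Hubbard-like model is put in block form and its high-energy states are eliminated to all orders. Orbitals 1 and 2 belong to the left dot and orbital 3 to the right one. We set $\hbar=1$, and write $\|\cdot\|$ for the operator norm and $\|Y\|_2=(\tr Y^\dagger Y)^{1/2}\ge\|Y\|$.

\subsection{Hubbard-like model and reference subspace}

The Hamiltonian of Refs.~\cite{ferraro,ywd} can be written as
\begin{align}\label{hub}
H={}&\sum_k(\varepsilon_kn_k+U_kn_{k\uparrow}n_{k\downarrow})+\sum_{i<j}H_{ij},\\
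H_{ij}={}&U_{ij}n_in_j-2J_e^{ij}\left(\mathbf S_i\cdot\mathbf S_j+\tfrac14n_in_j\right)\nonumber\\
&+J_p^{ij}(d_i^\dagger d_j+\mathrm{h.c.})\nonumber\\
&+[t_{ij}-J_t^{ij}(n_i+n_j-1)]\sum_\sigma(c_{i\sigma}^\dagger c_{j\sigma}+\mathrm{h.c.}),\nonumber
\end{align}
with $d_i^\dagger=c_{i\uparrow}^\dagger c_{i\downarrow}^\dagger$ and $t_{12}=0$. Here $J_e$, $J_p$ and $J_t$ are the direct exchange, the pair hopping and the occupation-modulated hopping. All parameters are real and symmetric in $i,j$, and we put $\tau_{ij}=t_{ij}-J_t^{ij}$. The $S=3/2$ states are exact eigenstates, and energies are measured from their level $E_Q=\sum_k\varepsilon_k+\sum_{i<j}(U_{ij}-J_e^{ij})$.

The sector $S=1/2$, $S_z=-1/2$ has dimension eight. Six states have a doubly occupied orbital, $|i^2j\rangle=d_i^\dagger c_{j\downarrow}^\dagger|\mathrm{vac}\rangle$. The remaining plane, with projector $P_{111}$, is spanned by the logical states $|0\rangle=|S\rangle|\!\downarrow\rangle$ and $|1\rangle=\sqrt{1/3}\,|T_0\rangle|\!\downarrow\rangle-\sqrt{2/3}\,|T_-\rangle|\!\uparrow\rangle$. With $i,j,k$ distinct, it contains the vectors $|S_{ij}\rangle=2^{-1/2}(c_{i\uparrow}^\dagger c_{j\downarrow}^\dagger-c_{i\downarrow}^\dagger c_{j\uparrow}^\dagger)c_{k\downarrow}^\dagger|\mathrm{vac}\rangle$, that is
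\begin{equation}
|S_{ij}\rangle=\cos\alpha_{ij}|0\rangle+\sin\alpha_{ij}|1\rangle,
\end{equation}
where $\alpha_{12}=0$ and $\alpha_{23}=-\alpha_{13}=2\pi/3$. Acting with Eq.~(\ref{hub}) gives all the nonzero matrix elements:
\begin{align}\label{elements}
&P_{111}HP_{111}=\textstyle\sum_{i<j}2J_e^{ij}|S_{ij}\rangle\langle S_{ij}|,\nonumber\\
&P_{111}H|i^2k\rangle=\sqrt2\,\tau_{ij}|S_{ij}\rangle,\nonumber\\
&\langle i^2j|H|i^2j\rangle=2\varepsilon_i+\varepsilon_j+U_i+2U_{ij}-J_e^{ij}-E_Q\equiv E_{i^2j},\nonumber\\
&\langle i^2k|H|i^2j\rangle=t_{jk},\qquad\langle j^2k|H|i^2k\rangle=J_p^{ij},\nonumber\\
&\langle j^2i|H|i^2j\rangle=2J_t^{ij}-t_{ij}.
\end{align}

Let $P$ project on a reference subspace of dimension $p$, and let $Q=1-P$. With the blocks $A=PHP$, $B=QHP\ne0$ and $D=QHQ$ we define
\begin{equation}\label{block}
H(\lambda)=\begin{pmatrix}A&\lambda B^\dagger\\ \lambda B&D\end{pmatrix},\qquad H(1)=H.
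\end{equation}
Our only hypothesis is
\begin{equation}\label{gap}
g=\min\operatorname{spec}D-\max\operatorname{spec}A>0 .
\end{equation}
Nothing is assumed about the size of $B$. Two choices of $P$ are useful.

(a) $P$ is a logical plane. For $P=P_{111}$, the choice of Ref.~\cite{ferraro}, one has $\|B\|_2^2=4\sum_{i<j}\tau_{ij}^2$. The singlet in $|0\rangle$ may also be replaced by the lowest singlet of the left dot. In either case $D$ contains some tunneling terms, so Eq.~(\ref{gap}) restricts the $t_{ij}$ indirectly.

(b) $P$ is the whole $(2,1)$ charge sector. With columns $|0\rangle,|1\rangle,|1^23\rangle,|2^23\rangle$ and rows $|3^21\rangle,|3^22\rangle,|1^22\rangle,|2^21\rangle$,
\begin{equation}\label{Bmat}
B=\begin{pmatrix}
-\frac{\tau_{23}}{\sqrt2}&\sqrt{\frac32}\tau_{23}&2J_t^{13}-t_{13}&0\\
-\frac{\tau_{13}}{\sqrt2}&-\sqrt{\frac32}\tau_{13}&0&2J_t^{23}-t_{23}\\
-\frac{\tau_{13}}{\sqrt2}&-\sqrt{\frac32}\tau_{13}&t_{23}&0\\
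-\frac{\tau_{23}}{\sqrt2}&\sqrt{\frac32}\tau_{23}&0&t_{13}
\end{pmatrix},
\end{equation}
and $\|B\|_2^2=\sum_{i=1,2}[6\tau_{i3}^2+2(J_t^{i3})^2]$. Tunneling changes $n_3$ by one, so neither $A$ nor $D$ contains $t_{13}$ or $t_{23}$. If Eq.~(\ref{gap}) holds, it therefore holds for all tunnel couplings.

\subsection{Effective Hamiltonian from the resummed projector method}

The following derivation applies to any Hermitian matrix satisfying Eq.~(\ref{gap}). We fix an energy $\mu$ inside the gap and a number $\beta$ such that
\begin{equation}\label{beta}
\beta\ge\|\tilde B(\mu)\|,\quad \tilde B(\mu)=(D-\mu)^{-1/2}B(\mu-A)^{-1/2}.
\end{equation}
Taking $\mu$ at midgap shows that $\beta=2\|B\|/g$ and $\beta=2\|B\|_2/g$ are always allowed.

We first follow the low-energy subspace to complex $\lambda$. For a vector $v$ with components $x=Pv$ and $y=Qv$, let
\begin{align*}
q(v)&=\langle v|\Sigma|v\rangle=\|y\|^2-\|x\|^2,\qquad\Sigma=Q-P,\\
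\mathcal N(v)&=\langle x|\mu-A|x\rangle+\langle y|D-\mu|y\rangle .
\end{align*}
Equation~(\ref{beta}) gives $2|\langle y|B|x\rangle|\le\beta\mathcal N$. For $|\phi|<\pi/2$ the rotated operator $L=e^{-i\phi}[H(\lambda)-\mu]$ then obeys
\begin{align}\label{accretive}
\Re\langle v|\Sigma L|v\rangle&=\mathcal N\cos\phi-2\Im(e^{-i\phi}\lambda)\Im\langle y|B|x\rangle\nonumber\\
&\ge\mathcal N\left[\cos\phi-\beta\,|\Im(e^{-i\phi}\lambda)|\right].
\end{align}
For $v\neq0$ this is positive in the strip
\begin{equation}
\Omega_\phi=\{\lambda:\ |\Im\lambda-\tan\phi\,\Re\lambda|<1/\beta\}.
\end{equation}
There $q(e^{rL}v)$ increases strictly with the real variable $r$. Hence $L$ has no eigenvalue on the imaginary axis, since the eigenvector would keep $q$ constant.

Let $\mathcal V_-$ and $\mathcal V_+$ be the spectral subspaces of $L$ for the left and right half planes. On $\mathcal V_-$ we have $q(e^{rL}v)\to0$ as $r\to+\infty$, so $q$ is negative definite. Letting $r\to-\infty$ shows that $q$ is positive definite on $\mathcal V_+$. Thus $P$ is injective on $\mathcal V_-$ and $Q$ is injective on $\mathcal V_+$. The two subspaces span the whole space, so $\dim\mathcal V_-=p$ and
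\begin{equation}
\mathcal V_-=\{(x,Xx)\},\qquad\|X\|\le1 .
\end{equation}

The spectral projector $\Pi(\lambda)$ on $\mathcal V_-$ is analytic in each strip, because no eigenvalue of $L$ crosses the imaginary axis. Two strips intersect in a convex neighborhood of $\lambda=0$. Near $0$ both projectors belong to the eigenvalues issuing from $A$, so they agree on the whole intersection. Therefore $\Pi$ is analytic in the union of the strips, which is the cut plane
\begin{equation}\label{cut}
\Omega=\mathbb C\setminus\{is:\ s\in\mathbb R,\ |s|\ge1/\beta\}.
\end{equation}
So is $X=QY(PY)^{-1}$, where the columns of $Y$ are a local analytic basis of $\mathcal V_-$. The identity $\Sigma H(\lambda)\Sigma=H(-\lambda)$ shows that $X$ is odd. The substitution
\begin{equation}\label{map}
\lambda=\frac{2u}{\beta(1-u^2)}
\end{equation}
maps the disc $|u|<1$ conformally onto $\Omega$. The Schwarz lemma, applied to $\langle y|X|x\rangle$ for unit vectors $x$ and $y$, gives
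\begin{equation}\label{schwarz}
\|X\|\le|u| .
\end{equation}
For real $\lambda$ this is the $\tan2\Theta$ theorem \cite{dk,gkmv}. What we need is its validity in all of $\Omega$.

We next construct the effective Hamiltonian. Let $X^\sharp(\lambda)=X(\bar\lambda)^\dagger$. Since $\|X^\sharp X\|\le|u|^2<1$, the binomial series defines an analytic and invertible $R=(1+X^\sharp X)^{1/2}$. For real $\lambda$, the choice $\phi=0$ shows that $\mathcal V_-$ is spanned by the $p$ lowest eigenstates. The map $Wx=(R^{-1}x,XR^{-1}x)$ is then an isometry onto $\mathcal V_-$ with $PW>0$. It is thus the direct rotation that defines the exact SW transformation \cite{dk,bdl}. Invariance of $\mathcal V_-$ gives $H(\lambda)W=Wh$, with $h$ in the form of Refs.~\cite{okubo,suzuki},
\begin{equation}\label{okubo}
h(\lambda)=R(A+T)R^{-1},\qquad T=\lambda B^\dagger X .
\end{equation}
This expression is even and analytic in $\Omega$. Its Taylor series,
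\begin{equation}\label{series}
h(\lambda)=A+\sum_{n\ge1}\lambda^{2n}h_n,
\end{equation}
is the ordinary SW series. The Hermitian terms $h_n$ are given in Appendix~\ref{A}.

To bound $M=h-A$, take $\lambda$ real and add the relation $hR=R(A+T)$ to its adjoint. The terms in $A$ cancel:
\begin{equation}\label{lyap}
RM+MR=RT+T^\sharp R,\qquad T^\sharp=\lambda X^\sharp B .
\end{equation}
By analyticity this holds throughout $\Omega$.

Write $R=R'+iR''$ with Hermitian $R'$ and $R''$. The binomial series gives $\|R-1\|\le1-(1-|u|^2)^{1/2}<1$, so $R'>0$. The Hermitian part of $R^2=1+X^\sharp X$ is $R'^2-R''^2$, and it is positive. The square root is operator monotone, so $R'\ge|R''|$ and $R_\pm=R'\pm R''\ge0$. For the commuting maps $\mathcal L_\pm Z=RZ\pm ZR$ it follows that
\begin{align}
\|\mathcal L_+Z\|_2^2-\|\mathcal L_-Z\|_2^2&=4\Re\tr(Z^\dagger R^\dagger ZR)\nonumber\\
&=2\sum_\pm\tr(Z^\dagger R_\pm ZR_\pm)\ge0 .
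\end{align}
Since $R'>0$, the map $\mathcal L_+$ is invertible, and $\mathcal L_-\mathcal L_+^{-1}$ is a contraction. With $T_\pm=(T\pm T^\sharp)/2$, Eq.~(\ref{lyap}) reads $M=T_++\mathcal L_-\mathcal L_+^{-1}T_-$. Using Eq.~(\ref{schwarz}),
\begin{align}\label{Mbound}
\|M\|_2&\le\|T_+\|_2+\|T_-\|_2\le\left(\|T\|_2^2+\|T^\sharp\|_2^2\right)^{1/2}\nonumber\\
&\le\sqrt2\,|\lambda u|\,\|B\|_2 .
\end{align}

The ratio $\Phi=M/(\lambda u)$ is therefore a bounded analytic function of $\zeta=u^2$ in the unit disc. By Parseval's identity, its Taylor coefficients satisfy
\begin{equation}\label{parseval}
\sum_{m\ge0}\|\Phi_m\|_2^2\le2\|B\|_2^2 .
\end{equation}
The physical point $\lambda=1$ corresponds to $\zeta=w$, where
\begin{equation}\label{w}
w=\frac{\sqrt{1+\beta^2}-1}{\sqrt{1+\beta^2}+1},\qquad \frac{4w}{\beta^2}=(1-w)^2 .
\end{equation}
This point is inside the disc however large $\beta$ is. From now on $h$ means $h(1)=A+\sqrt w\sum_m\Phi_mw^m$, and $h^{[N]}$ is the same sum restricted to $m<N$.

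It remains to express $h^{[N]}$ through the SW terms. Inserting Eq.~(\ref{map}) in Eq.~(\ref{series}) gives, for small $\zeta$,
\begin{equation}
\Phi=\frac\beta2\sum_{n\ge1}h_n\left(\frac4{\beta^2}\right)^n\frac{\zeta^{n-1}}{(1-\zeta)^{2n-1}} .
\end{equation}
We expand the last factor, keep the powers below $\zeta^N$ and use Eq.~(\ref{w}). The result is the closed form
\begin{align}\label{resummed}
h^{[N]}&=A+\sum_{n=1}^Nc_{N,n}\,h_n,\nonumber\\
c_{N,n}&=(1-w)^{2n-1}\sum_{m=0}^{N-n}\binom{2n-2+m}{m}w^m .
\end{align}
The omitted tail is bounded by Eq.~(\ref{parseval}) and the Cauchy-Schwarz inequality. This proves the main result: \emph{under Eq.~(\ref{gap}), for every $B$ and every $N\ge0$,}
\begin{equation}\label{main}
\big\|h-h^{[N]}\big\|_2\le\epsilon_N\equiv\sqrt2\,\|B\|_2\,\frac{w^{N+1/2}}{\sqrt{1-w^2}} .
\end{equation}
The first two approximations are
\begin{align}
h^{[1]}&=A+(1-w)h_1,\nonumber\\
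h^{[2]}&=A+(1-w^2)h_1+(1-w)^3h_2 .
\end{align}
They need only the number $w$ in addition to ordinary second- and fourth-order theory. At weak coupling $w\simeq\beta^2/4$, and $\epsilon_N$ has the order of the first omitted term. At strong coupling $1-w\simeq2/\beta$, so more terms are needed.

Equation~(\ref{main}) involves neither the dimension of $Q$ nor the upper edge of the spectrum of $D$. It therefore survives the inclusion of all higher orbitals, provided $P$ has finite rank, its range lies in the domain of $H$, and Eq.~(\ref{gap}) holds. To see this, replace $D$ by $f(D)$, where $f$ is a step function with finitely many values, none below $\min\operatorname{spec}D$. Only a finite-dimensional invariant subspace is then coupled to $P$, and Eq.~(\ref{main}) applies. Now let $(f(x)-\mu)^{-1}\to(x-\mu)^{-1}$ uniformly on the spectrum of $D$. The Hamiltonians converge in the norm resolvent sense and keep a fixed gap around $\mu$. Hence $h$, each $h_n$ and $\|\tilde B(\mu)\|$ converge, and the bound passes to the limit.

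Two further statements show that the result is sharp. First, consider all Hamiltonians with gap $g$ and $\|B\|_2\le b$, for which $\beta=2b/g$ is allowed. For any weights $\gamma_1,\dots,\gamma_N$, possibly dependent on $b$ and $g$, one of these Hamiltonians has
\begin{equation}\label{lower}
\Big\|h-A-\sum_{n=1}^N\gamma_nh_n\Big\|_2\ge\frac{b\sqrt{1-w^2}}{8(N+1)^{3/2}}\,w^{N+1/2}.
\end{equation}
No other choice of weights can thus guarantee a smaller ratio than $w$ (Appendix~\ref{B}).

Second, in finite dimension the radius of convergence of the ordinary series (\ref{series}) is exactly
\begin{equation}\label{radius}
\rho=\inf\{s>0:\ H(is)\text{ has a nonreal eigenvalue}\}.
\end{equation}
One always has $\rho\ge1/\beta_*$, where $\beta_*=\inf_\mu\|\tilde B(\mu)\|$. Equality holds if the infimum is attained at a point of the gap where the largest singular value of $\tilde B$ is simple. In that case the ordinary series converges at $\lambda=1$ for $\beta_*<1$ and diverges for $\beta_*>1$ (Appendix~\ref{C}).

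\subsection{Qubit basis and exchange couplings}

By Eq.~(\ref{elements}), $h$ and all the $h_n$ are real symmetric. Spin symmetry then fixes the Heisenberg form \cite{mizel},
\begin{equation}\label{heis}
H^{\mathrm{eff}}=\sum_{i<j}J_{ij}\left(\mathbf S_i\cdot\mathbf S_j-\tfrac14\right).
\end{equation}
Indeed $\mathbf S_i\cdot\mathbf S_j-\frac14$ vanishes on the $S=3/2$ states and equals $-|S_{ij}\rangle\langle S_{ij}|$ on the logical plane. These three projectors are a basis of the real symmetric $2\times2$ matrices. Different $|S_{ij}\rangle$ have overlap $-1/2$, so the couplings that represent a matrix $Z$ are
\begin{equation}\label{Jmap}
\mathcal J_{ij}(Z)=\tfrac13\tr Z-\tfrac43\langle S_{ij}|Z|S_{ij}\rangle ,
\end{equation}
and $|\mathcal J_{ij}(Z)|\le\frac{\sqrt{10}}3\|Z\|_2$.

In case (a) the qubit Hamiltonian is $h_q=h^{[N]}$, and we put $W_q=W$. For $P=P_{111}$, Eq.~(\ref{main}) gives the exact couplings as
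\begin{align}\label{Jall}
J_{ij}&=-2J_e^{ij}+\sum_{n=1}^Nc_{N,n}\,\mathcal J_{ij}(h_n)+\delta_{ij}^{[N]},\nonumber\\
|\delta_{ij}^{[N]}|&\le3\sqrt{\tau_{12}^2+\tau_{13}^2+\tau_{23}^2}\;\frac{w^{N+1/2}}{\sqrt{1-w^2}} .
\end{align}
To compare with Ref.~\cite{ferraro}, keep $n=1$ with unit weight, and neglect $A$ and the off-diagonal part of $D$ in the denominators. This leaves
\begin{equation}
J_{ij}\simeq2\tau_{ij}^2\left(\frac1{E_{i^2k}}+\frac1{E_{j^2k}}\right)-2J_e^{ij},
\end{equation}
which has the structure found there. The preprint version of that work has $4\tau_{ij}^2$ for each intermediate state. The factor $2$ follows from Eq.~(\ref{elements}) and reproduces the usual $4t^2/U$ when the two denominators equal $U$.

In case (b), $h^{[N]}$ is a real symmetric $4\times4$ matrix, so it can be diagonalized by radicals. Select two orthonormal real eigenvectors $\psi_0,\psi_1$, with eigenvalues $e_0,e_1$, for which the overlap $C_{ab}=\langle a|\psi_b\rangle$ with the logical states has the largest determinant. The squared determinants of the six pairs sum to one by the Cauchy-Binet formula. With suitable signs we therefore have $\det C\ge1/\sqrt6$. The orthogonal polar factor $O$ of $C$ is the rotation by
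\begin{equation}
\varphi=\arg\left[C_{00}+C_{11}+i(C_{10}-C_{01})\right].
\end{equation}
We define $h_q=O\operatorname{diag}(e_0,e_1)O^{T}$, the isometry $F=(\psi_0,\psi_1)O^{T}$, and $W_q=WF$. Equation~(\ref{Jmap}) gives
\begin{equation}\label{Jb}
J_{ij}=-\frac{e_0+e_1}3+\frac23(e_1-e_0)\cos2(\varphi-\alpha_{ij}).
\end{equation}
This second step is exact, since $h^{[N]}F=Fh_q$. It follows that $HW_q-W_qh_q=W(h-h^{[N]})F$, and the same holds in case (a) with $F=1$. In both cases, then,
\begin{equation}\label{residual}
\|HW_q-W_qh_q\|\le\epsilon_N .
\end{equation}
By Weyl's inequality the two qubit energies are also within $\epsilon_N$ of exact levels of $H$. In case (b) these statements hold for all $t_{13}$ and $t_{23}$, and no intradot energy difference appears as a perturbative denominator.

\subsection{Silicon hybrid qubit}

The first example is the silicon parameter set of Ref.~\cite{ferraro}. In meV, it has $\varepsilon_{1,2,3}=0,\,0.3,\,0.35$, $U_1=U_2=U_{12}=9.8$, $U_3=11$, $U_{13}=U_{23}=1.8$, all $J_t^{ij}=0.3$, $J_e^{12}=0.5$ and $J_e^{13}=J_e^{23}=0.7$. The pair hopping is not listed, and we allow any $|J_p^{ij}|\le J_e^{ij}$. Equation~(\ref{elements}) places $|0\rangle$ and $|1\rangle$ at $1.7$ and $2.1$, while
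\begin{align*}
E_{1^23}&=0.9,&E_{3^21}&=2.45,&E_{1^22}&=17.05,\\
E_{2^23}&=1.5,&E_{3^22}&=2.75,&E_{2^21}&=17.35 .
\end{align*}
Two doubly occupied states lie below the logical ones. The plane $P_{111}$ is thus not the low-energy subspace for these parameters, and we use choice (b).

The gap condition can be checked with $\mu=2.38$. The state $|1\rangle$ is an eigenvector of $A$ below $\mu$. On $|1^23\rangle,|0\rangle,|2^23\rangle$ the leading minors of $\mu-A$ are $1.48$, $0.8264$ and
\[
0.460832-0.36J_p^{12}-0.68(J_p^{12})^2>0.11 ,
\]
so $\mu-A>0$. In $D-\mu$ the $(1,2)$ block is at least $0.07$, the $(3,0)$ block exceeds $14$, and the block joining them has norm at most $0.7$. Since $0.07\times14>0.7^2$, we also have $D-\mu>0$. Equations~(\ref{main}), (\ref{Jb}) and (\ref{residual}) therefore hold on the entire $(t_{13},t_{23})$ plane.

The situation is different for the ordinary series. For unit vectors $x$ and $y$, Eq.~(\ref{beta}) implies
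\[
\beta_*\ge\frac{2|\langle y|B|x\rangle|}{\langle y|D|y\rangle-\langle x|A|x\rangle}.
\]
Take $x=|1\rangle$, and $y=|3^21\rangle$ or $|3^22\rangle$. Then $\beta_*>1$ as soon as $|\tau_{23}|>0.15$~meV or $|\tau_{13}|>0.27$~meV. Outside this rectangle the ordinary series diverges wherever the condition stated after Eq.~(\ref{radius}) is met.

The second example is the three-level model commonly used for Si/SiGe devices \cite{wong,yang}. It has $A=\operatorname{diag}(0,E_{ST})$, $D=\varepsilon$ and $B=(\Delta_1,-\Delta_2)$, where $\varepsilon$ is the detuning and $E_{ST}$ the singlet-triplet splitting. We set $E_{ST}=1$ and $\Delta_1=\Delta_2=1/\sqrt2$, close to the value $0.7$ favored in those works. For $\varepsilon>1$,
\begin{equation}
\|\tilde B(\mu)\|^2=\frac1{2(\varepsilon-\mu)}\left(\frac1\mu+\frac1{\mu-1}\right).
\end{equation}
This diverges at both ends of the gap and $\tilde B$ has rank one, so $\rho=1/\beta_*$. The ordinary series converges for $\varepsilon>\varepsilon_c$ and diverges for $1<\varepsilon<\varepsilon_c$, where
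\begin{align}
\varepsilon_c&=\min_{\mu>1}\left[\mu+\frac1{2\mu}+\frac1{2(\mu-1)}\right]\nonumber\\
&=\tfrac12\Big(1+\sqrt{9+6\sqrt3}\Big)\simeq2.70 .
\end{align}
The criteria of Refs.~\cite{bdl,szabo,guo} all require $\varepsilon>13$, whereas Eq.~(\ref{resummed}) converges for every $\varepsilon>1$. At the working point $\varepsilon=6$ of Ref.~\cite{yang}, the choice $\mu=3$ gives $\beta^2=5/36$, $w<1/30$ and $\epsilon_3<10^{-5}$.

Table~\ref{tab} illustrates the divergent range at $\varepsilon=2$, where everything can be evaluated by hand. For $n=1,2,3$, Appendix~\ref{A} gives
\begin{align}\label{terms}
(h_n)_{01}&=\tfrac38,\ -\tfrac{63}{256},\ \tfrac{1401}{4096},\nonumber\\
(h_n)_{11}-(h_n)_{00}&=-\tfrac14,\ \tfrac14,\ -\tfrac{175}{512}.
\end{align}
Since $\|\tilde B(3/2)\|^2=8/3$, we may take $\beta^2=3$, that is $w=1/3$. The exact entries follow from Eq.~(\ref{okubo}) with $X=2^{-1/2}\big(-1/E,\ 1/(E-1)\big)$, where $E\simeq2.52569$ is the largest root of $E^3-3E^2+E+\frac12$.

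\begin{table}[t]
\caption{Matrix elements of the effective Hamiltonian of the three-level model at $\varepsilon=2$, in units of $E_{ST}$, from the first $N$ terms of Eq.~(\ref{terms}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccc}
&&$N=1$&$N=2$&$N=3$&exact\\ \hline
$h_{01}$&ordinary&0.3750&0.1289&0.4709&0.2609\\
&weighted&0.2500&0.2604&0.2603&\\
$h_{11}-h_{00}$&ordinary&0.7500&1.0000&0.6582&0.8629\\
&weighted&0.8333&0.8519&0.8624&
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Qubit operations: rotations and their accuracy}\label{sec3}

We now compare the rotations generated by the exchange Hamiltonian with the evolution under the full Hamiltonian, at fixed gate voltages. Up to a constant, Eq.~(\ref{heis}) acts on the qubit as $h_q=(\omega_x\sigma_x+\omega_z\sigma_z)/2$, with
\begin{equation}
\omega_x=\frac{\sqrt3}2(J_{23}-J_{13}),\quad\omega_z=\frac{J_{13}+J_{23}}2-J_{12}.
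\end{equation}
The Bloch vector precesses about $(\omega_x,0,\omega_z)$. A complete transfer from $|0\rangle$ to $|1\rangle$ requires $J_{12}=(J_{13}+J_{23})/2$ and takes a time $\pi/|\omega_x|$.

The physical qubit states are the dressed states $W_q|0\rangle$ and $W_q|1\rangle$. By Eq.~(\ref{residual}), the time derivative of $e^{iHt}W_qe^{-ih_qt}$ has norm at most $\epsilon_N$. Integration gives
\begin{equation}\label{gate}
\big\|e^{-iHt}W_q-W_qe^{-ih_qt}\big\|\le\epsilon_N|t| .
\end{equation}
This bounds both the error in the rotation and the leakage amplitude. The order $N$ needed for a given accuracy grows only logarithmically with the gate time and with the inverse tolerance.

If the undressed states of case (a) are prepared instead, the additional error does not grow with time. Equation~(\ref{schwarz}) gives $(W-P)^\dagger(W-P)=2-2R^{-1}\le w$, and hence
\begin{equation}
\big\|e^{-iHt}P-Pe^{-ih_qt}\big\|\le2\sqrt w+\epsilon_N|t| .
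\end{equation}

\section{Conclusions}

Weak tunneling is not needed to derive the exchange Hamiltonian of the hybrid qubit from perturbation theory. When the reference states lie below the eliminated ones, the SW terms weighted as in Eq.~(\ref{resummed}) converge to the exact effective Hamiltonian, with an explicit error and at an optimal rate. We have also found the exact coupling at which the unweighted series fails. For the silicon parameters of Ref.~\cite{ferraro}, the construction holds for every pair of tunnel couplings.

The treatment is static, and with the reference subspaces used here it stops at the charge transition, where Eq.~(\ref{gap}) fails. Within these limits the derivation uses only the block form (\ref{block}). It applies equally to dots with more orbitals or valleys and to pairs of coupled qubits.

\appendix

\section{Terms of the Schrieffer-Wolff series}\label{A}

Invariance of $\mathcal V_-$ is equivalent to the Riccati equation
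\begin{equation}
DX-XA=-\lambda B+\lambda XB^\dagger X .
\end{equation}
Let $|a\rangle$ denote an eigenvector of $A$ with eigenvalue $a$. The equation $DZ-ZA=Y$ is solved by $Z=\mathcal G(Y)$, where $\mathcal G(Y)|a\rangle=(D-a)^{-1}Y|a\rangle$. Put $X=\sum_{n\ge1}\lambda^{2n-1}X_n$, $R=1+\sum_{n\ge1}\lambda^{2n}R_n$ and $T_n=B^\dagger X_n$. Comparing powers of $\lambda$ in the Riccati equation, in $R^2=1+X^\sharp X$ and in Eq.~(\ref{lyap}) gives
\begin{align}
X_1&=-\mathcal G(B),\qquad X_n=\sum_{k=1}^{n-1}\mathcal G(X_kB^\dagger X_{n-k}),\nonumber\\
2R_n&=\sum_{k=1}^nX_k^\dagger X_{n+1-k}-\sum_{k=1}^{n-1}R_kR_{n-k},\nonumber\\
2h_n&=\Big[T_n+\sum_{k=1}^{n-1}R_k(T_{n-k}-h_{n-k})\Big]+\mathrm{h.c.}
\end{align}
The first two terms are the standard second- and fourth-order expressions,
\begin{align}
&\langle a|h_1|a'\rangle=-\frac12\langle a|B^\dagger\Big(\frac1{D-a}+\frac1{D-a'}\Big)B|a'\rangle,\nonumber\\
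&h_2=\tfrac12(T_2+T_2^\dagger)+\tfrac18\big[X_1^\dagger X_1,\,T_1-T_1^\dagger\big].
\end{align}

\section{Optimality of the rate of convergence}\label{B}

Equation~(\ref{lower}) is proved by the classical Fourier-coefficient argument of polynomial approximation. Consider the two-level systems $A=0$, $D=g$, $B=b\sin(\vartheta/2)$. With $\beta=2b/g$ and Eq.~(\ref{w}),
\begin{equation}
h=\frac g2-\frac g2\sqrt{1+\beta^2\sin^2\frac\vartheta2}=\frac g2-\frac{g\,|1-we^{i\vartheta}|}{2(1-w)} .
\end{equation}
Here $h_n\propto\sin^{2n}(\vartheta/2)$, so $\sum_{n\le N}\gamma_nh_n$ is a trigonometric polynomial of degree at most $N$. The largest error over $\vartheta$ is therefore at least the modulus of the Fourier coefficient of $h$ of index $k=N+1$.

Write $\sqrt{1-\zeta}=1-\sum_{m\ge1}a_m\zeta^m$. The coefficients $a_m=\binom{2m}m4^{-m}/(2m-1)$ decrease with $m$ and satisfy $a_m\ge1/(4m^{3/2})$. Multiplying the series for $\zeta=we^{i\vartheta}$ and $\zeta=we^{-i\vartheta}$, we find that the coefficient of $e^{ik\vartheta}$ in $-|1-we^{i\vartheta}|$ is
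\begin{equation}
w^k\Big(a_k-\sum_{m\ge1}a_ma_{m+k}w^{2m}\Big)\ge w^ka_k\sqrt{1-w^2}.
\end{equation}
Since $gw/(1-w)=b\sqrt w$, Eq.~(\ref{lower}) follows.

\section{Radius of convergence of the ordinary series}\label{C}

Let $\rho$ be the radius of convergence of Eq.~(\ref{series}), and let $s_c$ be the right side of Eq.~(\ref{radius}). The latter is finite, because $\tr H(is)^2=\tr A^2+\tr D^2-2s^2\|B\|_2^2$ is negative for large $s$. Analyticity in the cut plane (\ref{cut}), for every $\mu$, gives $\rho\ge1/\beta_*$.

\begin{enumerate}
\item Proof that $\rho\le s_c$.

Let $0<s<\rho$ and $\lambda=se^{i\phi}$ with $0<\phi<\pi/2$, so that $\lambda\in\Omega_\phi$. The eigenvalues $E$ of $H(\lambda)$ that belong to $h(\lambda)$ have $\Re[e^{-i\phi}(E-\mu)]<0$, and the others have the opposite sign. As $\phi\to\pi/2$, the first group ends in $\Im E\le0$ and the second in $\Im E\ge0$. The limit $h(is)=A+\sum_n(-s^2)^nh_n$ is Hermitian, so the first group is real. The trace of $H(is)$ is real, so the second group is real too. This holds for every $s<\rho$.

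\item Proof that $\rho\ge s_c$.

Outside a finite set of values of $\lambda$, the distinct eigenvalues of $H(\lambda)$ and their spectral projectors $\Pi_j$ are locally analytic \cite{kato}. Take $\lambda_0=is$ outside this set, with $0<|s|<s_c$, and a small disc around it. On each open half of the disc, to the left and right of the imaginary axis, $\Pi$ is by continuity the sum of a fixed subset of the $\Pi_j$.

Suppose that some $j$ belongs to only one of the two subsets. Then $q$ is negative on the range of $\Pi_j$ on one side and positive on the other, so $\Pi_j^\dagger\Sigma\Pi_j=0$ at $\lambda_0$. On the other hand, $H(\lambda_0)^\dagger=\Sigma H(\lambda_0)\Sigma$ and the spectrum is real, so $\Pi_j^\dagger\Sigma=\Sigma\Pi_j$. Together these give $\Sigma\Pi_j=0$, which is impossible.

The two subsets thus coincide, and $\Pi$ continues analytically through $\lambda_0$. Its range has dimension $p$ and satisfies $q\le0$, so $X$ continues as well, with $\|X\|\le1$. The finitely many excluded points are removable singularities, because $X$ is bounded. Hence $X$ is analytic and contractive in the cut plane (\ref{cut}) with $1/\beta$ replaced by $s_c$. The derivation from Eq.~(\ref{map}) onward uses only this property. It follows that $h$ is analytic for $|\lambda|<s_c$, which proves Eq.~(\ref{radius}). It also follows that Eq.~(\ref{main}) holds for every $\beta\ge1/\rho$.

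\item The case $\rho=1/\beta_*$.

For real $E$ in the gap, the Schur complement of $D-E$ in $H(is)-E$ is
\[
-(E-A)^{1/2}\big[1-s^2\tilde B(E)^\dagger\tilde B(E)\big](E-A)^{1/2}.
\]
Thus $E$ is an eigenvalue of $H(is)$ exactly when $1/s$ is a singular value of $\tilde B(E)$. Suppose that $\beta_*$ is attained at $\mu_*$ and is a simple singular value of $\tilde B(\mu_*)$. Then $\mu_*$ is an eigenvalue for $s=1/\beta_*$, and for slightly larger $s$ there is an eigenvalue near $\mu_*$. This eigenvalue cannot be real: for $E$ near $\mu_*$ the largest singular value is at least $\beta_*>1/s$, while by continuity the others remain below $1/s$. Therefore $s_c\le1/\beta_*$, and $\rho=1/\beta_*$.
\end{enumerate}

\end{document}
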